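\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\mm}{\langle m\rangle}

\begin{document}
\title{Free little cubes algebras in the space of long embeddings\\ of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In codimension at least three, the space of long embeddings modulo immersions is an iterated loop space whose rational homotopy is computed by graphs. We study codimension two, away from the unknot. For every $j\geq 2$, we give infinitely many long $j$-knots which generate a free algebra over the little $(j+1)$-cubes operad on the level of integral homology. Moreover, the $(j+1)$-fold loop space of an infinite wedge of $(j+1)$-spheres is a retract of the group completion of the space of long $j$-knots. This is a higher-dimensional counterpart of Budney's freeness theorem for classical knots. We also show that the components of many composite knots carry free Lie algebras of Whitehead products. Hence, on these components, the map to the Taylor tower has a kernel of exponential growth on rational homotopy groups.
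\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\K_{n,j}$ be the space of \textit{long embeddings}, that is, of smooth embeddings $\R^j\to\R^n$ which are standard near infinity. Let $\Kb_{n,j}$ be the homotopy fiber of its inclusion into the space of long immersions. When $n-j\geq 3$, embedding calculus identifies $\Kb_{n,j}$ with the limit $T_\infty\Kb_{n,j}$ of its Taylor tower. This limit is a $(j+1)$-fold loop space \cite{BW,DT}, and its rational homotopy groups are the homology of the hairy graph complex \cite{AT,FTW}.

A basic problem is to find out how much of this description survives in codimension two. Configuration space integrals still make sense there. Yoshioka \cite{Yos1} constructed a cochain map from a model of the hairy graph complex to the de Rham complex of $\Kb_{j+2,j}$, for $j\geq 3$, and up to three loops for $j=2$. One-loop graphs distinguish path components \cite{SW}. Infinite-dimensional rational homotopy groups of the unknot component were found by Budney and Gabai \cite{BG}, Watanabe \cite{Wat}, Yoshioka \cite{Yos2} and Irikura \cite{Iri}. See also \cite{FM} for computations in low degrees. All these results concern $\pi_0$ or the unknot component.

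For classical knots, on the other hand, the global structure is known. Budney \cite{Bud1} defined an action of the little $(j+1)$-cubes operad $\C=\C_{j+1}$ on a framed version of $\K_{j+2,j}$, which extends the connected sum. He proved that $\K_{3,1}$ is the \textit{free} $\C_2$-algebra on the space of prime knots. For $j\geq2$ the analogous statement is false: the unknot component is not contractible, and in high dimensions factorization into prime knots is not unique \cite{Kea,Bay}. To our knowledge, no form of freeness was known for $j\geq 2$. See \cite{Bud2} for a survey of the action.

\medskip

In this paper, we show that freeness survives in all dimensions, in the form of a retraction. For a set $\T$, write
\[
F(\T)=\bigsqcup_{r\geq 0}\C(r)\times_{\Sigma_r}\T^{r}
\]
for the free $\C$-algebra on $\T$. It is a model for the space of finite configurations in $\R^{j+1}$ with labels in $\T$, and its group completion is $\Omega^{j+1}\bigvee_{\T}S^{j+1}$. A set $\T$ of long knots determines a map of $\C$-algebras $\iota:F(\T)\to\K_{j+2,j}$. The following is our first main result.

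\begin{theorem}[Theorem \ref{mainA}]
\label{introA}
For every $j\geq 2$, there is an infinite set $\T$ of long $j$-knots with the following properties.
\begin{itemize}
\item[(1)] The map $\iota_*:H_*(F(\T);\Z)\to H_*(\K_{j+2,j};\Z)$ is split injective.
\item[(2)] The induced map of group completions
\[
\Omega^{j+1}\bigvee_{\T}S^{j+1}\longrightarrow \Omega B\K_{j+2,j}
\]
has a left homotopy inverse.
\end{itemize}
\end{theorem}

For $j=2$, one can take an explicit family of Cappell--Shaneson knots. The theorem is integral, and it gives information in arbitrarily high degrees for each fixed $j$.

\begin{cor}
\label{corA}
Let $j\geq 2$.
\begin{itemize}
\item[(1)] For distinct $K_1,\dots,K_r\in\T$, the homology of the ordered configuration space $\Conf_r(\R^{j+1})$ is a direct summand of the homology of the component of $K_1\#\cdots\#K_r$. In particular, the Browder bracket of $K_1$ and $K_2$ is non-zero, and Budney's action does not extend to the little $(j+2)$-cubes.
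\item[(2)] For all $i\geq 0$ and $r\geq 1$, the group $\pi_i(\Omega B\K_{j+2,j})$ has a direct summand which is an infinite sum of copies of $\pi_{i+j+1}(S^{rj+1})$.
\end{itemize}
\end{cor}

Our second main result concerns homotopy groups before group completion. It applies to many familiar knots, for example to the spins of all non-trivial classical knots.

\begin{theorem}[Theorem \ref{mainB}]
\label{introB}
Let $j\geq2$, and let $K_1,\dots,K_r$ be long $j$-knots whose groups have one end. Then Budney's action induces injections
\[
\pi_d(\Conf_r(\R^{j+1}))\otimes\Q\longrightarrow \pi_d(\K_{j+2,j},K_1\#\cdots\#K_r)\otimes\Q\qquad(d\geq 2).
\]
\end{theorem}

Whitehead products vanish in a loop space. So these components cannot be modeled by the Taylor tower, and we can bound the discrepancy from below.

\begin{cor}[Corollary \ref{mainC}]
\label{corB}
In Theorem \ref{introB}, assume $r\geq3$. At any point of $\Kb_{j+2,j}$ lying over $K_1\#\cdots\#K_r$, the kernel of
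\[
\pi_{k(j-1)+1}(\Kb_{j+2,j})\otimes\Q\longrightarrow\pi_{k(j-1)+1}(T_\infty\Kb_{j+2,j})\otimes\Q
\]
has dimension at least $(1+o(1))\,(r-1)^k/k$ as $k\to\infty$.
\end{cor}

We do not determine the whole homotopy type of any component. Nor do we decide whether the cochain map of \cite{Yos1} is injective on cohomology.

Let us explain the proof of Theorem \ref{introA}. We have to recover, from an arbitrary family of knots, the positions of some of their summands. There are no canonical separating spheres, so we use the knot group instead. We show that the factors of a certain type, which we call \textit{good}, are the vertex groups of a canonical tree. Collapsing the rest of the tree maps the knot exterior to a wedge, with one summand for each good factor. If the fundamental class of the exterior is visible in the homology of these factors, the result is a map from $S^{j+1}$ to a wedge of $(j+1)$-spheres. On $F(\T)$, it is the Pontryagin--Thom collapse.

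The resulting map imitates the scanning maps of Segal and McDuff \cite{Seg,McD}. The idea of replacing a non-canonical amalgam by a canonical tree comes from JSJ theory; see \cite{GL}. To construct enough good knots in high dimensions, we combine the method of Kan and Thurston \cite{KT,BDH} with surgery arguments of Kervaire \cite{Ker1,Ker2} and a theorem of Hausmann and Vogel \cite{Hau,HV}.

\medskip

The sections are arranged as follows. In Section \ref{secPrelim}, we recall the little cubes action and describe its effect on exteriors. In Section \ref{secTree}, we construct the canonical tree. In Section \ref{secExamples}, we construct good knots. In Section \ref{secScan}, we define the scanning map and prove Theorem \ref{introA}. In Section \ref{secWhitehead}, which depends only on Section \ref{secPrelim}, we prove Theorem \ref{introB} and Corollary \ref{corB}.

\section{Preliminaries for the scanning map}
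\label{secPrelim}

Throughout the paper, $j\geq2$ and $I=[-1,1]$.

\subsection{Families of spaces}

A \textit{family} over a space $S$ is a space over $S$ which is fiberwise equivalent to a fibration. Equivalently, it is a functor from the fundamental $\infty$-groupoid of $S$ to spaces. A map or a homotopy is \textit{natural} if it is given fiberwise over $S$. All pushouts are homotopy pushouts, and $X/A$ denotes a homotopy cofiber. We replace spaces by CW approximations when necessary.

We use the following standard facts.
\begin{itemize}
\item A natural map which is an equivalence on one fiber over each component of $S$ has a natural homotopy inverse.
\item For a family of pointed connected spaces $X$, the map $X\to B\pi_1(X)$ is natural. Any construction which is functorial for isomorphisms of groups can be applied to the local system $\pi_1(X)$, and it gives a family.
\item A natural pointed map between constant families $Y$ and $Z$ is the same as a map $S\to\Map_*(Y,Z)$.
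\end{itemize}

\subsection{The little cubes action}

\begin{definition}[\cite{Bud1}]
Let $\K$ be the space of embeddings $f:\R^j\times D^2\to\R^j\times D^2$ which are the identity outside $I^j\times D^2$.
\end{definition}

Restriction to $\R^j\times 0$ gives a weak equivalence $\K\simeq\K_{j+2,j}$, since the space $\Omega^jSO(2)$ of normal framings is weakly contractible. We work with $\K$ from now on.

Let $c=(c_1,\dots,c_r)\in\C(r)$ be a configuration of little cubes in $I^{j+1}=I^j\times I$. Write $\lambda_a:I^j\to I^j$ for the first factor of $c_a$, and $b_a\in I$ for the height of its bottom face. For $f_1,\dots,f_r\in\K$, put
\[
f_a'=(\lambda_a\times \mathrm{id})\circ f_a\circ(\lambda_a\times \mathrm{id})^{-1}.
\]
This embedding is the identity outside $\lambda_a(I^j)\times D^2$. Renumber the cubes so that $b_1\leq\dots\leq b_r$, and set
\[
\kappa(c;f_1,\dots,f_r)=f_1'\circ\cdots\circ f_r'.
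\]
If the height intervals of two cubes overlap, their projections have disjoint interiors, and the corresponding embeddings commute. Budney \cite{Bud1} showed that $\kappa$ is an action of $\C$ on $\K$. We write $\#$ for the induced multiplication.

\subsection{Exteriors}

\begin{definition}
The \textit{exterior} of $f\in\K$ is
\[
X_f=(I^j\times D^2)\setminus f(I^j\times\mathrm{int}\,D^2).
\]
Define $\partial_f:S^1\times\partial I^{j+1}\to X_f$ by $\partial_f(z,x,h)=f(x,z)$ on the top face $h=1$, and by $\partial_f(z,x,h)=(x,z)$ on the other faces. Write $G_f=\pi_1(X_f)$, with the base point on the image of $\partial_f$, and let $m\in G_f$ be the class of $S^1$.
\end{definition}

The space $X_f$ is a fiberwise deformation retract of the complement of $f(I^j\times0)$. So the $X_f$ form a family over $\K$, by isotopy extension. Up to homotopy, $\partial_f$ is the inclusion of the boundary $S^1\times S^j$ in the usual exterior of the closed knot. In particular, $X_f$ is a homology circle and $m$ normally generates $G_f$.

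\begin{notation}
For $c\in\C(r)$, let $W_c\subset I^{j+1}$ be the complement of the interiors of the cubes. It is simply connected. Let
\[
p_c:S^{j+1}=I^{j+1}/\partial I^{j+1}\longrightarrow I^{j+1}/W_c=\bigvee_{a=1}^r S^{j+1}
\]
be the Pontryagin--Thom collapse.
\end{notation}

\begin{lemma}
\label{gluing}
Let $g=\kappa(c;f_1,\dots,f_r)$. There is an equivalence
\[
(S^1\times W_c)\ \cup\ \bigsqcup_{a=1}^r X_{f_a}\ \xrightarrow{\ \simeq\ }\ X_g
\]
under $S^1\times\partial I^{j+1}$, natural over $\C(r)\times_{\Sigma_r}\K^r$. Here $S^1\times\partial c_a$ is attached to $X_{f_a}$ by $\partial_{f_a}$.
\end{lemma}

\begin{proof}
Number the cubes as above. Send $(z,x,h)\in S^1\times W_c$ to $f_1'\cdots f_s'(x,z)$, where $s$ is the number of indices $a$ with $b_a<h$. A point of $W_c$ can cross the height $b_a$ only when $x$ is outside the interior of $\lambda_a(I^j)$. Then $f_a'$ fixes $(x,z)$, so this map is continuous.

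On $X_{f_a}$, use the map $f_1'\cdots f_{a-1}'\circ(\lambda_a\times\mathrm{id})$. The two definitions agree on $S^1\times\partial c_a$, because any other cube whose height interval overlaps that of $c_a$ contributes the identity on $\lambda_a(I^j)\times D^2$. For the same reason, the map does not depend on the numbering, and it varies continuously with $c$. It takes values in $X_g$ and restricts to $\partial_g$.

Since $\C(r)$ is connected, it suffices to check that the map is an equivalence when the cubes are placed side by side. In this case it is the usual decomposition of the exterior of a connected sum.
\end{proof}

\begin{notation}
Put $Y_f=X_f/(S^1\times\partial I^{j+1})$ and $Y=S^1_+\wedge S^{j+1}$. Thus $Y$ is the cofiber of the projection $S^1\times\partial I^{j+1}\to S^1$.
\end{notation}

\begin{lemma}
\label{trivialY}
There is a natural equivalence $Y_f\simeq Y$. Under these equivalences, the map $Y_g\to\bigvee_aY_{f_a}$ which collapses $S^1\times W_c$ is naturally homotopic to $S^1_+\wedge p_c$.
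\end{lemma}

\begin{proof}
The map $\partial_f$ is an isomorphism on $H^0$ and $H^1$. Hence the space of extensions $\epsilon_f:X_f\to S^1$ of the projection $S^1\times\partial I^{j+1}\to S^1$ is contractible, and we can choose $\epsilon_f$ naturally. It is a homology isomorphism, so it induces a homology isomorphism $Y_f\to Y$. Both spaces are simply connected, since $m$ normally generates $G_f$.

By the same contractibility, $\epsilon_g$ is naturally homotopic to the map glued from the $\epsilon_{f_a}$ and the projection $S^1\times W_c\to S^1$. This gives the second statement.
\end{proof}

\subsection{Group completions}
\label{secGC}

Let $\T$ be a countable set. The algebra $\Omega^{j+1}\bigvee_\T S^{j+1}$ contains the inclusion of the $\tau$-th sphere for each $\tau\in\T$. These points determine a map of $\C$-algebras
\[
\alpha:F(\T)\to\Omega^{j+1}\bigvee_\T S^{j+1}.
\]

\begin{theorem}[\cite{Seg,Coh,MS,McD}]
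\label{classical}
\ 
\begin{itemize}
\item[(1)] For any $\C$-algebra $M$, the map $M\to\Omega BM$ induces $H_*(M)[\pi_0(M)^{-1}]\cong H_*(\Omega BM)$.
\item[(2)] The map $\alpha$ is a group completion.
\item[(3)] The map $\alpha$ is split injective on integral homology.
\end{itemize}
\end{theorem}

Statement (3) is usually given for one label, so we recall its proof. Fix a label $\tau$, and let $s$ be the map which adds a point with this label. Let $\mathrm{tr}_k$ be the transfer which sums over all ways of keeping $k$ of the points labeled $\tau$, together with all the other points. Then $\mathrm{tr}_k\,s_*=\mathrm{tr}_k+s_*\,\mathrm{tr}_{k-1}$. By Dold's lemma \cite[Lemma 2]{Dol}, $s_*$ is split injective. By (1) and (2), the restriction of $\alpha_*$ to each component is the map to a sequential colimit of such split injections. Different components have different images, and (3) follows.

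\section{A canonical splitting of knot groups}
\label{secTree}

We use Bass--Serre theory freely \cite{Ser}. The commutator subgroup of $G$ is written $G'$.

\subsection{Good factors}

\begin{definition}
A \textit{meridional group} is a finitely generated group $G$ with an element $m$ which normally generates $G$ and has infinite order in $H_1(G)$. Isomorphisms are required to preserve $m$. We write $*_m$ for the amalgamated product over $\mm$.
\end{definition}

A meridional group has $H_1(G)=\Z$, and so it retracts onto $\mm$. Hence, if $G=G_1*_m\cdots*_mG_r$, each $G_a$ is a retract of $G$ and is again meridional. Moreover $G'=G_1'*\cdots*G_r'$.

The $\Q[t^{\pm1}]$-module $H_1(G';\Q)$ is finitely generated, and $t-1$ acts surjectively on it. So
\[
\beta(G)=\dim_\Q H_1(G';\Q)
\]
is finite. It is additive under $*_m$.

\begin{definition}
A meridional group $P$ is \textit{good} if the following hold.
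\begin{itemize}
\item[(G1)] The subgroup $\mm$ is malnormal: $\mm\cap x\mm x^{-1}=1$ for all $x\in P\setminus\mm$.
\item[(G2)] The group $P'$ is neither infinite cyclic nor a non-trivial free product.
\item[(G3)] $\beta(P)>0$.
\end{itemize}
We say that $G$ \textit{has a good factor} if $G=N*_mP$ with $P$ good. Here $N=\mm$ is allowed.
\end{definition}

\begin{definition}
A \textit{splitting} of a meridional group $G$ is a decomposition
\[
G=H*_mP_1*_m\cdots*_mP_r\qquad(r\geq0)
\]
in which all $P_i$ are good. It is \textit{complete} if $H$ has no good factor. The \textit{tree} $T$ of the splitting is the Bass--Serre tree of the star with center $H$, terminal vertex groups $P_i$, and edge groups $\mm$. Vertices in the orbit $G/H$ are called \textit{central}. The other vertices are called \textit{outer}, and their stabilizers are the \textit{outer subgroups}.
\end{definition}

Complete splittings exist, because $r\leq\beta(G)$ for every splitting. By (G1), two distinct edges at an outer vertex have stabilizers with trivial intersection. It follows that $m$ fixes exactly one central vertex, namely the coset $H$.

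\begin{lemma}
\label{elliptic}
Let a meridional group $G$ act on a tree, with edge stabilizers conjugate to $\mm$. Let $P\subset G$ be a subgroup isomorphic to a good group. Then $P$ fixes exactly one vertex.
\end{lemma}

\begin{proof}
The group $P'\subset G'$ acts with trivial edge stabilizers. So it is a free product of vertex stabilizers and a free group. By (G2), it fixes a vertex. This vertex is unique because $P'\neq1$, and so it is fixed by $P$.
\end{proof}

\begin{lemma}
\label{inherit}
Consider a splitting of $G$. Let $N\subset G$ be a retract which contains $m$ and an outer subgroup. Then $N$ has a good factor.
\end{lemma}

\begin{proof}
Let $P=xP_ix^{-1}\subset N$, and let $v$ be the corresponding outer vertex. The group $P$ is transitive on the edges at $v$. So $v$ gives a terminal vertex of the quotient graph $N\backslash T$, and $N$ is an amalgam of a subgroup $N_0$ and $P$ over $x\mm x^{-1}$. Let $y$ be the image of $x$ under the retraction. Then $xmx^{-1}=ymy^{-1}$. Conjugation by $y^{-1}$ gives $N=(y^{-1}N_0y)*_m(y^{-1}Py)$, and the second factor is isomorphic to $P_i$ as a meridional group.
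\end{proof}

\subsection{Uniqueness and additivity}

The subgroups $P_i$ are not unique, since each of them can be conjugated by an element of the centralizer of $m$. The tree, however, is unique.

\begin{prop}
\label{unique}
The subgroup $H$ and the set of outer subgroups do not depend on the complete splitting of $G$. Consequently, the tree $T=T(G)$ is functorial for isomorphisms of meridional groups.
\end{prop}

\begin{proof}
Take two complete splittings, with trees $T$, $T^*$ and centers $H$, $H^*$.

Let $P$ be an outer subgroup of $T$. By Lemma \ref{elliptic}, it fixes a vertex of $T^*$. If this vertex is central, a conjugate of $P$ lies in the retract $H^*$. Then $H^*$ has a good factor by Lemma \ref{inherit}, which is a contradiction. So $P$ lies in an outer subgroup $P^*$ of $T^*$. In the same way, $P^*$ lies in an outer subgroup of $T$. This subgroup is $P$, since $P$ fixes only one vertex of $T$. Hence $P=P^*$, and the two trees have the same outer subgroups.

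For an outer subgroup $P$, the intersection $H\cap P$ fixes an edge of $T$. So it is cyclic.

Suppose that $H$ fixes no vertex of $T^*$. Since $H$ is finitely generated, it has a minimal invariant subtree, and every vertex of this subtree has valence at least two. No edge of the subtree has trivial stabilizer in $H$. Indeed, such an edge would give a non-trivial splitting of $H$ over the trivial group in which $m$ is elliptic, and then $m$ could not normally generate $H$. Now take an outer vertex of the subtree, with stabilizer $P$ in $G$, and two edges of the subtree at this vertex. Their stabilizers in $H$ are non-trivial subgroups of the infinite cyclic group $H\cap P$. So they intersect non-trivially, which contradicts (G1).

Thus $H$ fixes a vertex of $T^*$. If this vertex is outer, then $H$ is cyclic, so $H=\mm\subset H^*$. If it is central, it is the unique central vertex fixed by $m$, and again $H\subset H^*$. By symmetry, $H=H^*$.

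Finally, we recover $T$ from these data. Its vertices are the cosets $xH$ and the outer subgroups $P$. By (G1), $xH$ is adjacent to $P$ if and only if $xHx^{-1}\cap P\neq1$.
\end{proof}

\begin{prop}
\label{additive}
Let $G=G_1*_m\cdots*_mG_r$. Choose a complete splitting of each $G_a$, with center $H_a$. Then $H=H_1*_m\cdots*_mH_r$ and all the good factors of these splittings form a complete splitting of $G$.
\end{prop}

\begin{proof}
Suppose $H=N*_mP$ with $P$ good. Apply Lemma \ref{elliptic} to the Bass--Serre tree of the star with center $\mm$ and terminal groups $H_a$. Since $P$ is not cyclic, it is conjugate into some $H_a$. This is a retract of $H$, so it has a good factor by Lemma \ref{inherit}. This is a contradiction.
\end{proof}

In particular, there are canonical $G_a$-equivariant maps $T(G_a)\to T(G)$. They send the central vertex $H_a$ to $H$, and each outer subgroup to itself.

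\subsection{The collapse map}

\begin{notation}
Put $Q(G)=BG/B\mm$. It is simply connected. Let $J(G)$ be the finite set of orbits of outer vertices of $T=T(G)$. The \textit{type} of $i\in J(G)$ is the isomorphism class of the meridional group $P_i$.
\end{notation}

The type is well defined. Indeed, by (G1), two elements of $P_i$ which are conjugate to $m$ in $G$ are conjugate in $P_i$, since each generates the stabilizer of an edge at the outer vertex.

\begin{definition}
Let $T^c\subset T$ be the set of central vertices. For $i\in J(G)$, let $T_i$ be the union of $T^c$ and the edges which have an end in the orbit $i$. Using homotopy orbits, put
\[
Q_i=(T_i)_{hG}/(T^c)_{hG}\ \simeq\ Q(P_i).
\]
We have $BG\simeq T_{hG}$. The map $B\mm\to BG$ factors through $(T^c)_{hG}$ by means of the central vertex fixed by $m$. Define the \textit{collapse map} by
\[
\gamma_G:Q(G)\longrightarrow T_{hG}/(T^c)_{hG}=\bigvee_{i\in J(G)}Q_i.
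\]
\end{definition}

\begin{lemma}
\label{collapse}
The map $\gamma_G$ is functorial for isomorphisms. If $G=G_1*_m\cdots*_mG_r$, then
\[
Q(G)\simeq\bigvee_aQ(G_a),\qquad J(G)=\bigsqcup_aJ(G_a),\qquad \gamma_G\simeq\bigvee_a\gamma_{G_a},
\]
functorially for isomorphisms and permutations of the $G_a$.
\end{lemma}

\begin{proof}
The first statement follows from Proposition \ref{unique}. The space $BG$ is the pushout of the $BG_a$ under $B\mm$, which gives the formula for $Q(G)$. The rest follows from Proposition \ref{additive}, by using the canonical maps $T(G_a)\to T(G)$.
\end{proof}

\section{Construction of good knots}
\label{secExamples}

The map $X_f\to BG_f$ restricts on $S^1\times\partial I^{j+1}$ to the projection onto $S^1=B\mm$. So it induces a natural map
\[
q_f:Y_f\longrightarrow Q(G_f).
\]

\begin{definition}
A knot $f\in\K$ is \textit{good} if $G_f$ is good and $q_f$ is a homotopy equivalence.
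\end{definition}

The aim of this section is the following.

\begin{prop}
\label{existence}
For every $j\geq2$, there are infinitely many good knots whose meridional groups are pairwise non-isomorphic.
\end{prop}

We obtain these knots by surgery.

\begin{lemma}
\label{surgery}
Let $M$ be a closed oriented smooth $(j+2)$-manifold with the homology of $S^1\times S^{j+1}$. Suppose that $(P,m)=(\pi_1M,m)$ is good, and that $M\to BP$ is a homology isomorphism. Then surgery on a circle representing $m$ gives a homotopy sphere $S$. If $j\geq3$, or if $S$ is diffeomorphic to $S^4$, there is a good knot with group $(P,m)$.
\end{lemma}

\begin{proof}
Let $X$ be the complement of an open tubular neighborhood of the circle. It has fundamental group $P$, and it is a homology circle by duality. So $S=X\cup(D^2\times S^j)$ is a simply connected homology sphere, and $0\times S^j$ is a knot in $S$ with exterior $X$ and meridian $m$. If $j\geq3$, we take the connected sum with the inverse of $S$ inside $X$. This makes $S$ standard without changing the homotopy type of $(X,\partial X)$. Finally,
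\[
H_*(X,\partial X)\cong H_*(M,S^1)\cong H_*(BP,B\mm).
\]
So $q_f$ is a homology isomorphism of simply connected spaces.
\end{proof}

\subsection{The cases $j=2$ and $j=3$}

Following Cappell and Shaneson \cite{CS}, let $\Phi\in SL_{j+1}(\Z)$ satisfy
\begin{equation}
\label{CScondition}
\det(\Lambda^i\Phi-1)=\pm1\qquad(1\leq i\leq j).
\end{equation}
Let $M$ be the mapping torus of $\Phi$ acting on the $(j+1)$-torus. It is aspherical, and the Wang sequence shows that it has the homology of $S^1\times S^{j+1}$. Its group $P=\Z^{j+1}\rtimes_\Phi\mm$ is meridional, with $P'=\Z^{j+1}$. So (G2) and (G3) hold. Condition (G1) holds if no eigenvalue of $\Phi$ is a root of unity. The characteristic polynomial of $\Phi$ is an invariant of $(P,m)$.

\begin{proof}[Proof of Proposition \ref{existence} for $j=2,3$]
For $j=2$, take
\[
\Phi=\begin{pmatrix}0&1&0\\0&1&1\\1&0&k+1\end{pmatrix}\qquad(k\geq0).
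\]
Its characteristic polynomial is $x(x-1)(x-k-1)-1$. The value at $1$ is $-1$, which gives \eqref{CScondition}, as $\Lambda^2\Phi$ is dual to $\Phi$. The polynomial is an irreducible cubic, so no root is a root of unity. For these matrices, the homotopy sphere $S$ is diffeomorphic to $S^4$ by \cite{AR,Akb}.

For $j=3$, take the companion matrix of
\[
x^4+kx^3-2(k+1)x^2+(k+1)x+1\qquad(k\geq0).
\]
The value at $1$ is $1$, which gives \eqref{CScondition} for $i=1,3$. For the roots $\mu_a$ of a polynomial $x^4+bx^3+cx^2+dx+1$, evaluation of the resolvent cubic at $2$ gives
\[
\prod_{a<a'}(1-\mu_a\mu_{a'})=-(b-d)^2.
\]
This proves \eqref{CScondition} for $i=2$. It also excludes non-real roots of unity, which would occur in pairs with product $1$. The numbers $\pm1$ are not roots.

In both cases, Lemma \ref{surgery} applies.
\end{proof}

\subsection{The case $j\geq4$}

Put $n=j+1\geq5$ in this subsection. We use two known results.

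\begin{theorem}[\cite{BDH}]
\label{BDH}
Every finitely presented group embeds in a finitely presented acyclic group.
\end{theorem}

\begin{theorem}[\cite{Hau,HV}]
\label{HV}
Let $n\geq5$, and let $A$ be a finitely presented group with $H_1(A)=H_2(A)=0$. Every class in the image of the Hurewicz map $\pi_n(BA^+)\to H_n(A)$ is the image of the fundamental class under a map $\Sigma\to BA$, where $\Sigma$ is a PL homology $n$-sphere.
\end{theorem}

Such a homology sphere is smoothable \cite{Ker2}.

Put $A_1=\Z$. Given $A_i$, embed it in a finitely presented acyclic group $C_i$, and put $A_{i+1}=C_i*_{A_i}C_i$. By the Mayer--Vietoris sequence, $A=A_n$ has the homology of $S^n$. It is the image of a surjection $\rho:C\to A$ from the acyclic group $C=C_{n-1}*C_{n-1}$. We have $BA^+\simeq S^n$. So there are a smooth homology sphere $\Sigma$ and a homology isomorphism $\Sigma\to BA$.

\begin{lemma}
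\label{groups}
For each $k\geq1$, there are a finitely presented good group $(P,m)$ and a homomorphism $\Z\times A\to P$ which is a homology isomorphism, such that
\[
H_1(P';\Q)\cong\Q[t^{\pm1}]/(kt-k-1).
\]
\end{lemma}

\begin{proof}
\textit{The construction.} Embed $A*C$ in a finitely presented acyclic group $U_0$. Put $V=U_0\times U_0$ and $U=V*V$. These groups are acyclic.

In the Bass--Serre tree of $U$, choose four vertices, none of which lies between two others. Choose the first three in the orbit of the first free factor, and the fourth in the orbit of the second. Let $V_1,\dots,V_4$ be their stabilizers, each identified with $V$ by a conjugation. In particular, $V_2=uV_1u^{-1}$ for some $u\in U$. Since edge stabilizers are trivial, a non-trivial element of $V_i$ moves the branch containing the other three vertices off itself. By ping-pong, the $V_i$ generate their free product.

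Put $E_0=(A*C)*U_0*U_0$, and define embeddings $e_0,e_1:E_0\to V_1*\cdots*V_4\subset U$ as follows.
\begin{itemize}
\item The map $e_0$ embeds $A*C$ in $V_1$. It sends the two copies of $U_0$ to the first direct factors of $V_3$ and $V_4$.
\item The map $e_1$ equals $ue_0u^{-1}$ on $A*C$. It sends the two copies of $U_0$ to the second direct factors of $V_3$ and $V_4$.
\end{itemize}
By normal forms, $e_0(E_0)\cap e_1(E_0)=1$. Let $\rho_0,\rho_1:E_0\to A$ be the identity on $A$ and trivial on the copies of $U_0$. On $C$, let $\rho_0$ be trivial and let $\rho_1=\rho$.

Put $E=E_0\times\Z$ and $B=A\times U\times\Z$. Define embeddings $i_0,i_1:E\to B$ by
\[
i_0(x,l)=(\rho_0x,\ e_0x,\ kl),\qquad i_1(x,l)=(\rho_1x,\ e_1x,\ (k+1)l).
\]
Let $P$ be the HNN extension of $B$ with stable letter $m$ and relations $m\,i_0(y)\,m^{-1}=i_1(y)$.

\textit{The group is meridional.} Set $m=1$, so that $i_0=i_1$. The factor $\Z$ of $B$ dies. For each copy of $U_0$ in $E_0$, the group $e_0(U_0)$ is identified with a group which commutes with it. Since $U_0$ is perfect, both die. So $V_3$ and $V_4$ die, and they normally generate $U$. Then the relations for $C$ kill $\rho(C)=A$. Hence $m$ normally generates $P$. It has infinite order in $H_1(P)$, as it is a stable letter.

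\textit{Condition (G1).} Suppose $\mm\cap x\mm x^{-1}\neq1$. By abelianizing, we see that $x$ commutes with a non-trivial power of $m$. So $x$ preserves the oriented axis of $m$ in the Bass--Serre tree of the HNN extension. After multiplying $x$ by a power of $m$, we can assume that it fixes the axis pointwise. Then all conjugates $m^lxm^{-l}$ lie in $i_0(E)\cap i_1(E)$, which is contained in the factor $\Z$ of $B$. Conjugation by $m$ multiplies these integers by $(k+1)/k$. So $x=1$.

\textit{Condition (G2).} The group $P'$ is generated by the subgroups $m^lBm^{-l}$. Let it act on a tree with trivial edge stabilizers. Each of these subgroups is a non-trivial direct product, so it fixes a unique vertex. Consecutive subgroups intersect non-trivially, so they fix the same vertex. Thus $P'$ fixes a vertex in every such action, which implies (G2).

\textit{Homology.} The homologies of $E$ and $B$ are both identified with $H_*(A)\otimes H_*(\Z)$. The maps $i_{0*}$ and $i_{1*}$ are the identity on $H_*(A)\otimes H_0(\Z)$. They are multiplication by $k$ and $k+1$ on $H_*(A)\otimes H_1(\Z)$. The Mayer--Vietoris sequence of the infinite cyclic cover gives the formula for $H_1(P';\Q)$, and hence (G3).

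The element $u^{-1}m$ commutes with $i_0(A)$. This gives a homomorphism $\Z\times A\to P$. It comes from a map of graphs of groups, where $\Z\times A$ is seen as the trivial HNN extension of $A$. The difference $i_{1*}-i_{0*}$ is zero on $H_*(A)\otimes H_0(\Z)$ and an isomorphism on $H_*(A)\otimes H_1(\Z)$. Comparing the two Mayer--Vietoris sequences, we see that $\Z\times A\to P$ is a homology isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence} for $j\geq4$]
Let $P$ be as in Lemma \ref{groups}. The manifold $N=S^1\times\Sigma$ is spin, has dimension $j+2\geq6$, and maps to $BP$ by a homology isomorphism. We correct its fundamental group by Kervaire's method \cite{Ker1,Ker2}.

Attach $1$-handles and $2$-handles to $N\times[0,1]$, over $BP$, to get a spin cobordism $Z_1$ with $\pi_1Z_1\cong P$. Since $N\to BP$ is a homology isomorphism, $H_*(Z_1)\cong H_*(N)\oplus H_*(Z_1,N)$. So $H_*(Z_1,N)$ is concentrated in degree $2$, where it is free and equal to $H_2(Z_1)$.

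Since $H_2(P)=0$, a basis of $H_2(Z_1)$ is represented by spheres. By general position and the spin condition, we can take them to be disjoint framed spheres in the upper boundary. Attach $3$-handles along them. The resulting cobordism $Z$ has $\pi_1Z\cong P$ and $H_*(Z,N)=0$.

Let $M$ be the upper boundary of $Z$. The dual handles have index at least $4$, so $\pi_1M\cong P$. By duality, $H_*(Z,M)=0$. Thus $M$ satisfies the hypotheses of Lemma \ref{surgery}. Different values of $k$ give different modules $H_1(P';\Q)$.
\end{proof}

\section{The scanning map}
\label{secScan}

Fix a countably infinite set $\T\subset\K$ of good knots with pairwise non-isomorphic meridional groups. We also regard $\T$ as a set of types.

\subsection{Definition of the map}

For $f\in\K$, Lemmas \ref{trivialY} and \ref{collapse} give a natural map
\[
\phi_f:Y\simeq Y_f\xrightarrow{\ q_f\ }Q(G_f)\xrightarrow{\ \gamma_{G_f}\ }\bigvee_{i\in J(G_f)}Q_i.
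\]
The sets $J(G_f)$ form a finite covering of each component of $\K$. Let $\phi_{f,i}:Y\to Q_i$ be the composition of $\phi_f$ with the projection to the $i$-th summand.

The families $Q_i$ can have complicated monodromy, because we know nothing about the automorphisms of the groups $P_i$. The point of the next definition is that the knot itself trivializes them.

\begin{definition}
An element $i\in J(G_f)$ is \textit{essential} if its type belongs to $\T$ and $\phi_{f,i}$ is a homotopy equivalence. Write $J_f$ for the set of essential elements. Define a natural map $\psi_f$ by
\[
\psi_f:\ Y\xrightarrow{\ \phi_f\ }\bigvee_{i\in J(G_f)}Q_i\longrightarrow\bigvee_{i\in J_f}Q_i\xleftarrow[\ \simeq\ ]{\ \bigvee\phi_{f,i}\ }\bigvee_{i\in J_f}Y\longrightarrow\bigvee_{\T}Y.
\]
The second map collapses the inessential summands. The last map sends the $i$-th summand identically to the summand indexed by its type.
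\end{definition}

Being essential is a locally constant condition, so this is a map of families. Its source and target are constant families.

\begin{definition}
Compose $\psi_f$ with the inclusion $S^{j+1}\to Y$ given by the base point of $S^1$, and with the projections $Y\to S^{j+1}$. We call the resulting map
\[
\sigma:\K\longrightarrow\Omega^{j+1}\bigvee_\T S^{j+1}
\]
the \textit{scanning map}.
\end{definition}

Write $\theta$ for the usual action of $\C$ on a $(j+1)$-fold loop space.

\begin{prop}
\label{compatible}
\ 
\begin{itemize}
\item[(1)] For $\tau\in\T$, the map $\sigma(\tau)$ is homotopic to the inclusion of the $\tau$-th sphere.
\item[(2)] For each $r$, the maps $\sigma\circ\kappa$ and $\theta\circ(\mathrm{id}\times\sigma^r)$ are homotopic as maps on $\C(r)\times_{\Sigma_r}\K^r$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The complete splitting of $G_\tau$ has $H=\mm$ and one good factor. So $\gamma_{G_\tau}$ is an equivalence, and so is $\phi_\tau$. Hence $\psi_\tau$ is the inclusion of a summand.

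(2) Let $g=\kappa(c;f_1,\dots,f_r)$. By Lemma \ref{gluing} and the simple connectivity of $W_c$, we have a natural isomorphism $G_g\cong G_{f_1}*_m\cdots*_mG_{f_r}$. The map $X_g\to BG_g$ is glued from the maps $X_{f_a}\to BG_{f_a}$ and the projection $S^1\times W_c\to S^1$. So $q_g$ is the composition of the collapse $Y_g\to\bigvee_aY_{f_a}$ with $\bigvee_aq_{f_a}$. By Lemmas \ref{trivialY} and \ref{collapse}, we get a natural homotopy
\begin{equation}
\label{phisum}
\phi_g\ \simeq\ \Big(\bigvee_a\phi_{f_a}\Big)\circ(S^1_+\wedge p_c).
\end{equation}

Let $i\in J(G_{f_a})\subset J(G_g)$. By \eqref{phisum}, the map $\phi_{g,i}$ is the composition of $\phi_{f_a,i}$ with the collapse onto the single cube $c_a$. The space $\C(1)$ is contractible, so this collapse is naturally homotopic to the identity. Thus $\phi_{g,i}\simeq\phi_{f_a,i}$, naturally over the finite covering formed by the pairs $(a,i)$.

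It follows that $J_g=\bigsqcup_aJ_{f_a}$, and that the trivializations of $Q_i$ used for $g$ and for $f_a$ agree. So \eqref{phisum} shows that $\psi_g$ is naturally homotopic to the map which applies $S^1_+\wedge p_c$ and then applies $\psi_{f_a}$ on the $a$-th summand. Restricting to $S^{j+1}$ and projecting, we obtain the formula which defines $\theta$.
\end{proof}

\subsection{Proof of the first main theorem}

\begin{theorem}[Theorem \ref{introA}]
\label{mainA}
The map $\iota:F(\T)\to\K$ is split injective on integral homology. The induced map $\iota^{gp}:\Omega BF(\T)\to\Omega B\K$ has a left homotopy inverse.
\end{theorem}

\begin{proof}
By Proposition \ref{compatible}, we have $\sigma\circ\iota\simeq\alpha$. So the first statement follows from Theorem \ref{classical} (3).

Write $\Omega=\Omega^{j+1}\bigvee_\T S^{j+1}$. The set $\pi_0\K$ is countable. Choose a sequence $L_1,L_2,\dots$ in $\K$ which meets every component infinitely often, and let $\K_\infty$ be the mapping telescope of the maps $-\#L_k$. By Theorem \ref{classical} (1), the maps $K\mapsto K-(L_1\#\cdots\#L_k)$ give a homology isomorphism $\K_\infty\to\Omega B\K$.

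By Proposition \ref{compatible} (2), $\sigma$ preserves multiplication up to homotopy. So the maps $K\mapsto\sigma(K)-\sigma(L_1\#\cdots\#L_k)$ give a map $\K_\infty\to\Omega$. The components of $\Omega$ are simple spaces. By obstruction theory, this map factors up to homotopy through a map
\[
\overline\sigma:\Omega B\K\longrightarrow\Omega.
\]
By construction, $\overline\sigma_*$ is the extension of the ring homomorphism $\sigma_*$ to $H_*(\K)[\pi_0(\K)^{-1}]$.

Hence $(\overline\sigma\circ\iota^{gp})_*$ is the extension of $\alpha_*$ to the localization of $H_*(F(\T))$. This is an isomorphism by Theorem \ref{classical} (2). A homology isomorphism between loop spaces is a weak equivalence. So $\overline\sigma\circ\iota^{gp}$ is an equivalence, and $\iota^{gp}$ has a left homotopy inverse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The component of $F(\T)$ with distinct labels $K_1,\dots,K_r$ is $\C(r)\simeq\Conf_r(\R^{j+1})$. For $r=2$, the image of the fundamental class of $\C(2)\simeq S^j$ is the Browder bracket. It would vanish if the action extended, since $\C_{j+1}(2)\to\C_{j+2}(2)$ is null-homotopic. This proves (1). Statement (2) follows from Hilton's decomposition of the homotopy groups of a wedge of spheres.
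\end{proof}

\section{Whitehead products and the Taylor tower}
\label{secWhitehead}

Fix knots $K_1,\dots,K_r\in\K$ whose groups have one end, and put $K=K_1\#\cdots\#K_r$. We study the map
\[
\kappa_K:\C(r)\to\K,\qquad c\mapsto\kappa(c;K_1,\dots,K_r).
\]
In this section, Lie algebras are graded by homotopy degree minus one, and the bracket is the Whitehead product, with the usual signs.

\subsection{Separating spheres}

By Lemma \ref{gluing}, the base point of $S^1$ gives a natural map $W_c\to X_{\kappa_K(c)}$. We have $W_c\simeq\bigvee_aS^j$. So $\pi_*(W_c)\otimes\Q$ is the free Lie algebra $\mathbb{L}(w_1,\dots,w_r)$, where $w_a$ is the boundary of the $a$-th cube.

\begin{lemma}
\label{spheres}
The map $W_c\to X_{\kappa_K(c)}$ is injective on rational homotopy groups.
\end{lemma}

\begin{proof}
Write $X_a$ and $G_a$ for the exterior and the group of $K_a$. Let $M_a=X_a\cup(S^1\times D^{j+1})$, a closed manifold with fundamental group $G_a$. For the universal covers, we have an exact sequence
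\[
H_{j+1}(\widetilde M_a;\Q)\longrightarrow H_{j+1}(\widetilde M_a,\widetilde X_a;\Q)\longrightarrow H_j(\widetilde X_a;\Q).
\]
By duality, the first group is $H^1(G_a;\Q G_a)$. It vanishes because $G_a$ has one end. The middle group has a basis given by the lifts of $D^{j+1}$, one for each component of $\partial\widetilde X_a$. So the boundary sphere $w_a$ is non-zero in $H_j(\widetilde X_a;\Q)$.

Choose a class in $H^j(\widetilde X_a;\Q)$ with value $1$ on $w_a$. The manifold $\widetilde X_a$ has non-empty boundary, so it has no cohomology in degree $2j\geq j+2$. Hence this class comes from a map $\widetilde X_a\to S^j_\Q$.

By Lemma \ref{gluing}, $X_{\kappa_K(c)}$ is equivalent to the union of the $X_a$ along a common circle. Its universal cover is a tree of copies of the $\widetilde X_a$, glued along lines. So it retracts up to homotopy onto $\bigvee_a\widetilde X_a$. The composition of the lift of $W_c$ with
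\[
\widetilde X_{\kappa_K(c)}\longrightarrow\bigvee_a\widetilde X_a\longrightarrow\bigvee_aS^j_\Q
\]
is a rational equivalence.
\end{proof}

\subsection{Brace products}

Consider a fibration with fiber $X$, base $S$ and a section $s$. For $\xi\in\pi_d(S)$ and $x\in\pi_l(X)$ with $d,l\geq2$, the Whitehead product $[s_*\xi,x]$ comes from a unique element
\[
\{\xi,x\}\in\pi_{d+l-1}(X).
\]
This is James's \textit{brace product} \cite{Jam}. It is bilinear, and it is natural for maps of fibrations which preserve the sections.

The spaces $W_c$ form a family over $\C(r)$, with a section given by a point of $\partial I^{j+1}$. This family is equivalent to the fibration $\Conf_{r+1}(\R^{j+1})\to\Conf_r(\R^{j+1})$. We recall its rational homotopy \cite{FH,CG}. The Lie algebra $\mathfrak t_r=\pi_*(\C(r))\otimes\Q$ is generated by classes $t_{ab}\in\pi_j$. The kernel of the forgetful map $\mathfrak t_r\to\mathfrak t_{r-1}$ is the free Lie algebra on $t_{1r},\dots,t_{r-1,r}$. Brace products give an action of $\mathfrak t_r$ on $\mathbb L(w_1,\dots,w_r)$ by derivations, with
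\begin{equation}
\label{Artin}
\{t_{ab},w_e\}=
\begin{cases}
\pm[w_a,w_b]&(e=a\text{ or }e=b),\\
0&(\text{otherwise}).
\end{cases}
\end{equation}
The following is the infinitesimal form of the faithfulness of Artin's representation. We include a proof for completeness.

\begin{lemma}
\label{faithful}
The action of $\mathfrak t_r$ on $\mathbb L(w_1,\dots,w_r)$ is faithful.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=1$ is trivial. Suppose $\xi\in\mathfrak t_r$ acts by zero. Filling in the $r$-th cube, we see that its image in $\mathfrak t_{r-1}$ acts by zero. So $\xi$ lies in the free Lie algebra on the $t_{ar}$.

Let $R$ be the free associative algebra on $w_1,\dots,w_{r-1}$. Consider the ideal generated by $w_r$, modulo the terms which contain $w_r$ at least twice. It is the free $R$-module on $w_r$. By \eqref{Artin}, $t_{ar}$ acts on it as the graded module endomorphism which sends $w_r$ to $\pm w_a\cdot w_r$. The endomorphism algebra of this module is $R^{op}$. So the $t_{ar}$ are sent to free generators of a free associative algebra, and the free Lie algebra on them acts faithfully. Hence $\xi=0$.
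\end{proof}

\subsection{Proof of the second main theorem}

\begin{theorem}[Theorem \ref{introB}]
\label{mainB}
The map $\kappa_K$ is injective on $\pi_d\otimes\Q$ for all $d\geq2$.
\end{theorem}

\begin{proof}
The family of exteriors over $\K$ has a section, given by the base point on the boundary. The maps $W_c\to X_{\kappa_K(c)}$ form a map of families over $\kappa_K$ which preserves the sections. Suppose $\xi\in\mathfrak t_r$ maps to zero in $\pi_*(\K)\otimes\Q$. By naturality of the brace product, $\{\xi,x\}$ maps to zero in the rational homotopy of the exterior, for every $x\in\pi_*(W_c)\otimes\Q$. By Lemma \ref{spheres}, $\{\xi,x\}=0$. By Lemma \ref{faithful}, $\xi=0$.
\end{proof}

We now compare with embedding calculus. Without any assumption on the codimension, $T_\infty\Kb_{n,j}$ is the $(j+1)$-fold loop space of the derived space of maps from the little $j$-disks operad to the little $n$-disks operad \cite{BW,DT}. We only use that it is a loop space.

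\begin{cor}[Corollary \ref{corB}]
\label{mainC}
Let $r\geq3$, and let $\overline K\in\Kb_{j+2,j}$ lie over $K$. The kernel of
\[
\pi_{k(j-1)+1}(\Kb_{j+2,j},\overline K)\otimes\Q\longrightarrow\pi_{k(j-1)+1}(T_\infty\Kb_{j+2,j},\overline K)\otimes\Q
\]
has dimension at least $(1+o(1))\,(r-1)^k/k$.
\end{cor}

\begin{proof}
By Theorem \ref{mainB}, $\pi_*(\K,K)\otimes\Q$ contains a free Lie algebra $\mathfrak f$ on $r-1$ generators in $\pi_j$. Its brackets of length $k$ lie in $\pi_{k(j-1)+1}$, and they span a space of dimension $(1+o(1))(r-1)^k/k$.

The space of long immersions is a loop space, by the Smale--Hirsch theorem. So $\mathfrak f'=[\mathfrak f,\mathfrak f]$ maps to zero in its rational homotopy, and every element of $\mathfrak f'$ lifts to $\Kb_{j+2,j}$. The Whitehead products of these lifts span a subspace which maps onto $\mathfrak f''=[\mathfrak f',\mathfrak f']$. They vanish in the loop space $T_\infty\Kb_{j+2,j}$.

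Finally, $\mathfrak f'/\mathfrak f''$ is a finitely generated module over the graded symmetric algebra on $\mathfrak f/\mathfrak f'$, so its dimensions grow polynomially in $k$. Hence $\mathfrak f''$ has the same asymptotic dimensions as $\mathfrak f$.
\end{proof}

Such points $\overline K$ exist for every $j\geq2$ and $r\geq3$. For example, let each $K_a$ be the spin of a non-trivial classical knot. Its group is the group of the classical knot, which has one end. A classical long knot is regularly homotopic to the trivial one, and spinning such a regular homotopy gives a lift to $\Kb_{j+2,j}$.

\end{document}
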